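\documentclass[amsmath,amssymb,aps]{revtex4}
\begin{document}

\title{Planar two-region maximally entangled states for all particle numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A planar two-region multi-partite maximally entangled (PKME) state of $n$ qudits on a circle is maximally mixed on every half of the system that is cut into arcs of prescribed sizes. Such states have been constructed for equal or almost equal arcs and for a few small systems. We solve the four-partite existence problem completely: a PKME$(n,k,4,d)$ state exists for every $n\ge4$, every $1\le k<\lfloor n/2\rfloor$ and every $d\ge2$, and it can be taken to be an explicit graph state of degree at most six. For $2m$ parts of arbitrary sizes, we prove existence in every prime power dimension greater than $2(m!)^2$, independently of $n$. Some dependence on $m$ is unavoidable, since certain part sizes force $d^2\ge m-2$. If the cyclic order of the parts is prescribed as well, then any number of parts of any sizes can be realized in every prime power dimension $q\ge5$ coprime to $n$, and in dimension four whenever $n$ is odd.
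\end{abstract}

\maketitle

\section{Introduction}

Multipartite entanglement is a basic resource of quantum information processing \cite{Horodecki}. Tasks such as parallel teleportation and secret sharing call for a single state that is maximally entangled across many bipartitions at once \cite{Helwig}. It is therefore important to know which families of bipartitions can be served by one state, and how large the local dimension $d$ has to be.

The strongest requirement defines the absolutely maximally entangled (AME) states, in which any $\lfloor n/2\rfloor$ of the $n$ particles are maximally mixed. For qubits they exist only when $n=2,3,5,6$ \cite{Higuchi,Scott,Huber}. In general Scott's bound gives $n\le2(d^2-1)$ for even $n$ and $n\le2d(d+1)-1$ for odd $n$ \cite{Scott}, so no fixed dimension supports AME states of many particles. Planar maximally entangled (PME) states \cite{DK}, also known as perfect tangles or block perfect tensors \cite{Berger,Harris}, place the particles on a circle and constrain only connected halves. They exist for all $d$, both for even $n$ \cite{DK} and for odd $n$ \cite{Wang}. Further work on this class can be found in Refs.~\cite{MPW,Bouhouch,Mirsohi}.

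Liang, Yan and Gao \cite{LYG} introduced the planar two-region multi-partite maximally entangled (PKME) states, for which the halves are disconnected. In the four-partite case they constructed PKME$(n,k,4,d)$ states for $n=4k$, and qubit states for $n=4k+1$ and for $(n,k)=(6,1),(7,2)$. In the case of $2m$ parts they gave qubit states when all parts are equal, or when one part has one extra particle. To our knowledge, for other part sizes the only general source of PKME states has been the AME states, whose dimension must grow at least like $\sqrt{n/2}$.

Do PKME states exist for arbitrary part sizes in a dimension that does not grow with $n$? We show that they do. In Sec.~II we construct four-partite states for all $n$, $k$ and $d$ (Theorem 1). In Sec.~III we treat $2m$ parts. We prove that a dimension depending only on $m$ suffices (Theorem 2) and that it must grow with $m$ (Theorem 3). We then show that, when the order of the parts is prescribed, a small dimension suffices however many parts there are (Theorem 4). Sec.~IV is a summary.

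\section{Planar two-region four-partite maximally entangled states}

Label the particles on the circle by $\mathbb Z_n$, where $n\ge4$, and put
\begin{equation}
h=\lfloor n/2\rfloor,\qquad 1\le k<h,\qquad l=h-k .
\end{equation}
A quantum structure divides the circle into four arcs that belong alternately to regions $A$ and $B$. The arcs of $A$ have $k$ and $l$ particles, and those of $B$ have $k$ and $n-h-k$ particles. A pure state in $(\mathbb C^d)^{\otimes n}$ is a PKME$(n,k,4,d)$ state if its reduction $\rho_A$ is maximally mixed for every such structure \cite{LYG}. Every structure is obtained by a rotation or a reflection from
\begin{equation}\label{std}
A_1=[-k,-1],\quad B_1=[0,k-1],\quad A_2=[k,h-1],\quad B_2=[h,n-k-1],
\end{equation}
where brackets denote intervals of integers.

{\it Theorem 1}. A PKME$(n,k,4,d)$ state exists for all $n\ge4$, $1\le k<\lfloor n/2\rfloor$ and $d\ge2$. It can be chosen as a graph state whose graph has degree at most six and does not depend on $d$.

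We first recall the standard entanglement criterion for graph states \cite{Hein,HelwigGraph}. Let $K$ be either the ring $\mathbb Z_d$ with $\chi(c)=e^{2\pi ic/d}$, or a finite field $\mathbb F_q$ with a nontrivial additive character $\chi$. A symmetric $n\times n$ matrix $\Gamma$ over $K$ with zero diagonal defines the state
\begin{equation}
|\Gamma\rangle=|K|^{-n/2}\sum_{\xi\in K^n}\chi\Big(\sum_{u<v}\Gamma_{uv}\xi_u\xi_v\Big)|\xi\rangle .
\end{equation}

{\it Lemma 1}. Let $B$ be the complement of $A$. Suppose that $a=0$ is the only vector in $K^n$ that is supported on $A$ and satisfies $(\Gamma a)(v)=0$ for all $v\in B$. Then the reduction of $|\Gamma\rangle$ to $A$ is maximally mixed.

{\it Proof}. The diagonal entries of $\rho_A$ equal $|K|^{-|A|}$. The entry with indices $\xi_A\ne\xi'_A$ is proportional to $\sum_{\xi_B}\chi\big(\sum_{v\in B}\xi_v(\Gamma a)(v)\big)$, where $a=\xi_A-\xi'_A$. This sum vanishes because $(\Gamma a)(v)\ne0$ for some $v\in B$. \hfill$\square$

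In this section $K=\mathbb Z_d$. Define the matrices $\Delta_t$ and, for even $n$, the matrix $\Theta$ by
\begin{equation}
(\Delta_ta)(v)=a(v+t)+a(v-t),\qquad(\Theta a)(v)=a(v+h).
\end{equation}
They are symmetric and invariant under all rotations and reflections. For a linear combination of them it is therefore enough to verify Lemma 1 for the structure (\ref{std}).

For a vector $a$ supported on $A=A_1\cup A_2$ write
\begin{equation}
x_i=a(i-k)\quad(0\le i<k),\qquad y_i=a(k+i)\quad(0\le i<l),
\end{equation}
and set $x_i=0$ and $y_i=0$ for all other integers $i$. Then
\begin{equation}\label{window}
a(j)=x_{j+k}+y_{j-k}\qquad\text{for }h-n\le j\le n-k-1 .
\end{equation}
In each case below we assume that $\Gamma a$ vanishes on $B$ and deduce $x=y=0$. No division is used, so the arguments hold for every $d$.

\subsection{Systems with an even number of particles}

Let $n=2h$. Exchanging $k$ and $l$ does not change the set of structures, so we may assume $k\le l$.

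If $k=l$, join $u$ to $u+k$ for all $u\in[0,k-1]\cup[2k,3k-1]$. Adding $k$ exchanges $A$ and $B$ in every structure, so each edge of this perfect matching joins $A$ to $B$ and Lemma 1 applies. Up to local unitaries this is the state of Ref.~\cite{LYG}.

Now let $e=l-k\ge1$. The particles of $B$ are $v$ with $0\le v<k$ and $h+w$ with $0\le w<l$.

\subsubsection{The case in which $2e$ does not divide $l$}

Take $\Gamma=\Delta_k+\Theta$. By Eq.~(\ref{window}), the equations at $v$ and at $h+w$ are
\begin{equation}
x_v+y_v=0,\qquad x_{w-e}+y_{w+e}+y_{w-k}=0 .
\end{equation}
Since $w-e<k$, they give $y_{w+e}+y_{w-k}=y_{w-e}$. Exactly one of $w+e$ and $w-k$ lies in $[0,l-1]$, and it is congruent to $w+e$ modulo $l$. Reading the indices modulo $l$, we obtain
\begin{equation}
y_{i+2e}=y_i\quad(0\le i<k),\qquad y_{i+2e}=0\quad(k\le i<l).
\end{equation}
The orbits of $i\mapsto i+2e$ on $\mathbb Z_l$ are the residue classes modulo $\gcd(2e,l)$. This number is a proper divisor of $2e$, hence at most $e$. So every orbit meets the $e$ consecutive indices $k,\dots,l-1$, and the value zero propagates around it. Thus $y=0$ and $x=0$.

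\subsubsection{The case in which $2e$ divides $l$}

Here $l\ge2e$, that is, $l\le2k$. Take $\Gamma=\Delta_l+\Theta$. The equations are
\begin{equation}
x_{v-e}+y_{v+e}=0,\qquad x_w+y_w+y_{w-k}=0 .
\end{equation}
The second one gives $x_w=-y_w$ for $w<k$, and the first becomes $y_{v+e}=y_{v-e}$. So the sequence $y_{-e},\dots,y_{l-1}$ has period $2e$, and its first $e$ terms vanish. Since $k\equiv-e\pmod{2e}$, we have $y_{k+s}=0$ for $0\le s<e$. The second equation with $w=k+s$ now gives $y_s=0$ for $0\le s<e$. A full period vanishes, so $y=0$ and $x=0$.

\subsection{Systems with an odd number of particles}

Let $n=2h+1$. The particles of $B$ are now $v$ with $0\le v<k$ and $h+w$ with $0\le w\le l$. Eq.~(\ref{window}) gives
\begin{equation}\label{table}
\begin{aligned}
(\Delta_ka)(v)&=x_v+y_v, & (\Delta_ka)(h+w)&=x_{w+k-l-1}+y_{w+l-k},\\
(\Delta_la)(v)&=x_{v+k-l}+y_{v+l-k}, & (\Delta_la)(h+w)&=x_{w-1}+y_w,\\
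(\Delta_ha)(v)&=x_{v-l}+x_{v-l-1}, & (\Delta_ha)(h+w)&=y_{w-k}+y_{w-k-1}+\delta_{w,0}x_{k-1},\\
(\Delta_1a)(v)&=\delta_{v,0}x_{k-1}+\delta_{v,k-1}y_0, & (\Delta_1a)(h+w)&=\delta_{w,0}y_{l-1}+\delta_{w,l}x_0 .
\end{aligned}
\end{equation}
The first line requires $k\le2l+1$ and the second requires $l\le k$. These conditions hold wherever the lines are used below.

\subsubsection{The cases $l=k$ and $l=k-1$}

Take $\Gamma=\Delta_k$, so that $x_v=-y_v$. The equations on $B_2$ read $y_w=y_{w-1}$ if $l=k$, and $x_w=x_{w-1}$ if $l=k-1$. Since $x_{-1}=y_{-1}=0$, all unknowns vanish.

\subsubsection{The cases $l\ge2k$ and $k\ge2l$}

For $l\ge2k$ take $\Gamma=\Delta_k+\Delta_h$. The equations on $B_1$ give $x_v=-y_v$. Those with $w=k+s$ become
\begin{equation}
y_s=-y_{s-1}+y_{s+2k-l-1},\qquad0\le s\le l-k .
\end{equation}
Both indices on the right are smaller than $s$, so $y_0=\dots=y_{l-k}=0$. The equations with $1\le w<k$ read $y_{w+l-k}=0$. Hence $y=0$ and $x=0$.

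For $k\ge2l$ take $\Gamma=\Delta_l+\Delta_h$. The equations with $v<l$ give $x_{k-l}=\dots=x_{k-1}=0$. Those on $B_2$ then give $y_w=-x_{w-1}$. The equations with $v=l+s$ become
\begin{equation}
x_s=-x_{s-1}+x_{s+2l-k-1},\qquad0\le s<k-l .
\end{equation}
The same induction shows that $x=0$, and then $y=0$.

\subsubsection{The remaining cases}

It remains to treat $k<l<2k$ and $l+1<k<2l$. Write $n-4k=\sigma M$ with $\sigma=\pm1$ and $M=2e+1\ge3$. Thus $l=k+e$ and $e<k$ if $\sigma=1$, while $k=l+e+1$ and $e<l-1$ if $\sigma=-1$. Take
\begin{equation}
\Gamma=\sigma\Delta_k+\Delta_h+\varepsilon\Delta_1,\qquad
\varepsilon=\begin{cases}1&\text{if }M\text{ divides }l,\\0&\text{otherwise.}\end{cases}
\end{equation}
By Eq.~(\ref{table}), the equations to be solved are
\begin{align}
&\sigma(x_v+y_v)+x_{v-l}+x_{v-l-1}+\varepsilon(\delta_{v,0}x_{k-1}+\delta_{v,k-1}y_0)=0,\label{I}\\
&\sigma(x_{w+k-l-1}+y_{w+l-k})+y_{w-k}+y_{w-k-1}+\delta_{w,0}x_{k-1}+\varepsilon(\delta_{w,0}y_{l-1}+\delta_{w,l}x_0)=0.\label{II}
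\end{align}
In each case we reduce them to equations for a function $f$ on $\mathbb Z$ that has period $M$ and vanishes on $[-e,-1]$, hence also on $[e+1,2e]$.

(i) $\varepsilon=0$. We claim that the unknowns are determined by such a function $f$ satisfying
\begin{equation}\label{red0}
f(s)+f(s-1)=f(s+l)\quad(0\le s\le e),\qquad f(e)=f(e+l).
\end{equation}

If $\sigma=1$, Eq.~(\ref{I}) gives $x_v=-y_v$. Eq.~(\ref{II}) with $1\le w<k$ gives $y_{w+e}=y_{w-e-1}$. So $y_{-e},\dots,y_{l-1}$ has period $M$, and we let $f$ be its periodic extension. Eq.~(\ref{II}) with $w=k+s$ and with $w=0$ is then Eq.~(\ref{red0}), because $k-1=e+l-M$.

If $\sigma=-1$, Eq.~(\ref{I}) with $v<l$ gives $y_v=-x_v$. Eq.~(\ref{II}) with $1\le w\le l$ gives $x_{w+e}=x_{w-e-1}$. Let $f$ be the periodic extension of $x_{-e},\dots,x_{k-1}$. Eq.~(\ref{I}) with $v=l+s$ and Eq.~(\ref{II}) with $w=0$ again give Eq.~(\ref{red0}).

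Now write $l\equiv c\pmod M$ with $1\le|c|\le e$. If $c<0$, the relation $f(s)=f(s+c)-f(s-1)$ gives $f(0)=\dots=f(e)=0$ by increasing induction. If $c>0$, then $f(e)=f(e+c)=0$, and the relation $f(s-1)=f(s+c)-f(s)$ gives the same conclusion by decreasing induction. Hence $f=0$ and $x=y=0$.

(ii) $\varepsilon=1$. This time we claim that the unknowns are determined by a function $f$ satisfying
\begin{equation}\label{red1}
f(s-1)=0\quad(1\le s<e),\qquad f(e)=-f(0),\qquad f(e)+f(e-1)=f(0).
\end{equation}

If $\sigma=1$, put $f(0)=-x_0$ and $f(i)=y_i$ for the other $i\in[-e,l-1]$. By Eq.~(\ref{I}), $x_i=-f(i)$ for $-e\le i\le k-2$. Eq.~(\ref{II}) with $1\le w<k$ shows that $f$ has period $M$. Since $M$ divides $l$, Eq.~(\ref{II}) with $w=k+s$ reads
\begin{equation}
y_s+y_{s-1}=f(s),\qquad0\le s<e .
\end{equation}
For $s=0$ this says $y_0=f(0)=-x_0$, and then Eq.~(\ref{I}) with $v=0$ gives $x_{k-1}=0$. The other values of $s$ give the first relation in (\ref{red1}). As $k-1\equiv e\pmod M$, the second relation is Eq.~(\ref{I}) with $v=k-1$. The third is Eq.~(\ref{II}) with $w=l$.

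If $\sigma=-1$, put $f(0)=-y_0$ and $f(i)=x_i$ for the other $i\in[-e,k-2]$. By Eq.~(\ref{I}), $y_i=-f(i)$ for $-e\le i\le l-1$. Eq.~(\ref{II}) with $1\le w<l$ shows that $f$ has period $M$. Eq.~(\ref{I}) with $v=l+s$ reads
\begin{equation}
x_s+x_{s-1}=f(s),\qquad0\le s<e .
\end{equation}
As before, $s=0$ gives $x_0=f(0)=-y_0$ and hence $x_{k-1}=0$, and the other values of $s$ give the first relation in (\ref{red1}). As $l-e-1\equiv e\pmod M$, the second relation is Eq.~(\ref{II}) with $w=l$. The third is Eq.~(\ref{I}) with $v=k-1$.

If $e=1$, the third relation in (\ref{red1}) gives $f(1)=0$ and the second gives $f(0)=0$. If $e\ge2$, the three relations give in turn $f(0)=\dots=f(e-2)=0$, $f(e)=0$ and $f(e-1)=0$. So $f=0$ and $x=y=0$.

All cases have been covered, and every graph used has degree at most six. This proves Theorem 1. \hfill$\square$

For instance, $\Delta_1+\Theta$ gives a PKME$(8,1,4,d)$ state, $\Delta_1+\Delta_4$ gives a PKME$(9,1,4,d)$ state, and $\Delta_1+\Delta_2+\Delta_5$ gives a PKME$(11,2,4,d)$ state. Each state of Theorem 1 is prepared from a product state by at most $3n$ commuting controlled-phase gates.

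\section{Planar two-region multi-partite maximally entangled states}

We now allow $2m$ parts of arbitrary sizes. Call a set $A\subset\mathbb Z_n$ with $|A|=h$ a {\it pattern}, and let $B$ be its complement. If $A$ consists of $m$ maximal arcs, so does $B$. The {\it type} $\{z\}$ of the pattern lists the sizes of the arcs of $A$ and the sizes of the arcs of $B$. A PKME$(n,\{z\},2m,d)$ state is a pure state that is maximally mixed on every pattern of type $\{z\}$ \cite{LYG}.

For $m\ge3$ the parts of a given type can in general be placed around the circle in inequivalent orders, and we require all of them. One may also read the definition of Ref.~\cite{LYG} as fixing the order. To cover this reading, we call a state an {\it ordered} PKME state for the pattern $A$ if it is maximally mixed on all rotations and reflections of $A$. The two notions agree for $m=2$ and for the examples of Ref.~\cite{LYG}.

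The tensor product of two such states of local dimensions $d_1$ and $d_2$ is a state of the same kind in dimension $d_1d_2$. We therefore state the existence results for prime powers $q$, and use Lemma 1 with $K=\mathbb F_q$. Its hypothesis then says that the submatrix $\Gamma[A,B]$ has rank $h$.

To make many determinants nonzero at once we use Alon's Combinatorial Nullstellensatz \cite{Alon}. It implies that a polynomial over $\mathbb F_q$ is nonzero at some $\mathbb F_q$-point if it contains a monomial of maximal total degree whose exponents are all less than $q$. The following coordinate-free form rests on the invariance of the ideal generated by the $q$th powers of the variables. This invariance is familiar from Fedder's criterion \cite{Fedder}, and it is combined with the Nullstellensatz in Ref.~\cite{Jafari}.

{\it Lemma 2}. Let $P\in\mathbb F_q[X_1,\dots,X_N]$ be homogeneous. Suppose that, after an invertible linear change of variables over the algebraic closure $\overline{\mathbb F}_q$, it contains a monomial whose exponents are all less than $q$. Then $P$ is nonzero at some point of $\mathbb F_q^N$.

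{\it Proof}. Suppose that every monomial of $P$ is divisible by some $X_i^q$. Since $(\sum_jc_jY_j)^q=\sum_jc_j^qY_j^q$, the same is true in any other linear coordinates $Y_j$, contrary to the hypothesis. So $P$ has a monomial in the $X_i$ with all exponents less than $q$. It has maximal degree because $P$ is homogeneous, and the Nullstellensatz applies. \hfill$\square$

\subsection{A dimension that depends only on the number of parts}

{\it Theorem 2}. Consider $r$ patterns in $\mathbb Z_n$, each consisting of at most $m$ arcs. For every prime power $q>2mr$ there is a graph state over $\mathbb F_q$ that is maximally mixed on all rotations of all these patterns. In particular, for every $n$:

(a) a PKME$(n,\{z\},2m,q)$ state exists for every type $\{z\}$ if $q>2(m!)^2$;

(b) an ordered PKME state exists for every pattern with $m$ arcs if $q>4m$.

{\it Proof}. Let the entries $\Gamma_{uv}=\Gamma_{vu}$, $u\ne v$, be independent variables. For a pattern $A$, let $P_A$ be the sum of the $h\times h$ minors of $\Gamma[A,B]$. Its monomials are $\prod_{u\in A}\Gamma_{u,\mu(u)}$, one for each injection $\mu:A\to B$, and they have coefficients $\pm1$. If $P_A\ne0$ at a point, then $\Gamma[A,B]$ has rank $h$ there. Let $P$ be the product of the $P_A$ over all rotations of the given patterns. By Lemma 2 it suffices to find a monomial of $P$ with all exponents at most $2mr$.

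Place the particles on the unit circle, and give $\Gamma_{uv}$ the weight $3$ minus the length of the chord $uv$. Order the monomials by total weight and break ties lexicographically. The leading monomial of $P$ is the product of the leading monomials of its factors. The leading monomial of $P_A$ comes from an injection of least total chord length. Its chords do not cross, since exchanging the partners of two crossing chords would shorten the total by the triangle inequality.

Consequently the particles on either side of one of these chords are matched among themselves, apart from the single unmatched particle when $n$ is odd. A side with an even number of particles is therefore completely matched, and at least one side is of this kind. So only pairs of the form $\{u,u+t\}$ with $t$ odd and $1\le t<n$ can occur. Fix such a pair and such a representation of it.

Let $A$ be one of the $r$ patterns, and let $\phi$ be the $n$-periodic function equal to $1$ on $A$ and $-1$ on $B$. If $\Gamma_{u,u+t}$ divides the leading monomial of $P_{A+j}$, then $i=u-j$ satisfies
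\begin{equation}\label{bal}
\phi(i+t)=-\phi(i),\qquad\sum_{s=1}^{t-1}\phi(i+s)=0 .
\end{equation}
We claim that each arc of $A$ or $B$ contains at most one solution $i$. Suppose that $i<i'$ are solutions and that $\phi$ has the constant value $\tau$ on $[i,i']$. Put $F(p)=\tau\sum_{s=0}^{t-1}\phi(p+s)$. For $i\le p\le i'$ we have
\begin{equation}
F(p+1)-F(p)=\tau\phi(p+t)-1\le0 ,
\end{equation}
so $F(i')\le F(i+1)$. But Eq.~(\ref{bal}) gives $F(i+1)=-1$ and $F(i')=1$, a contradiction.

Thus each variable occurs for at most $2m$ rotations of each pattern, and its exponent in the leading monomial of $P$ is at most $2mr$. This proves the first assertion. Up to rotation there are at most $m!\,(m-1)!$ patterns of a given type, which gives (a). A pattern and its mirror image give (b) with $r=2$. \hfill$\square$

\subsection{The dimension must grow with the number of parts}

Theorem 1 does not extend to all multi-partite types in any fixed dimension. The obstruction is the counting argument of the quantum Hamming bound \cite{Gottesman}.

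{\it Theorem 3}. Let $d\ge2$ and $m\ge d^2+3$. For every even $n\ge4m-6$ there is a type $\{z\}$ for which no PKME$(n,\{z\},2m,d)$ state exists.

{\it Proof}. Put $t=m-1$ and write $n=4t-4+2s$ with $s\ge1$. Divide the circle into $t$ consecutive triples $(c_i,g_i,b_i)$, followed by an arc $C'$ of $t-4+s$ particles and an arc of $s$ particles. The set $C=\{c_1,\dots,c_t\}\cup C'$ has $n/2-2$ elements. For $i\ne j$, the pattern $C\cup\{g_i,g_j\}$ has $m$ arcs. Its arc sizes and those of its complement are
\begin{equation}
\underbrace{1,\dots,1}_{t-2},\,2,\,2,\,t-4+s\qquad\text{and}\qquad\underbrace{2,\dots,2}_{t-2},\,1,\,1,\,s .
\end{equation}
All these patterns therefore have the same type $\{z\}$.

Suppose that $|\Psi\rangle$ is a PKME state of this type. Consider the tensor products of generalized Pauli operators that are arbitrary on $C$, nontrivial on at most one of $g_1,\dots,g_t$, and trivial elsewhere. There are $d^{n-4}[1+t(d^2-1)]$ of them. For two different ones $E$ and $E'$, the operator $E^\dagger E'$ is traceless and acts inside some $C\cup\{g_i,g_j\}$, so $\langle\Psi|E^\dagger E'|\Psi\rangle=0$. The vectors $E|\Psi\rangle$ are thus orthonormal in a space of dimension $d^n$. Hence $1+t(d^2-1)\le d^4$, that is, $m\le d^2+2$. This contradicts the hypothesis. \hfill$\square$

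Let $D(m)$ be the least dimension in which PKME states with $2m$ parts exist for all $n$ and all types. Theorem 3, and Theorem 2(a) with $q$ a power of two, show that for $m\ge2$
\begin{equation}\label{D}
\sqrt{m-2}\le D(m)\le4(m!)^2 .
\end{equation}

\subsection{Arbitrarily many parts in a prescribed order}

The obstruction of Theorem 3 uses different orders of the same parts. Once the order is prescribed, the number of parts need not enter at all.

{\it Theorem 4}. Consider any $r$ patterns in $\mathbb Z_n$, and let $q$ be a prime power. Assume that either

(a) $n$ is odd, $\gcd(q,n)=1$ and $q>2r$; or

(b) $n$ is even, $\gcd(q,n/2)=1$ and $q>4r$.

Then some graph state over $\mathbb F_q$ is maximally mixed on all rotations and reflections of all these patterns.

The proof uses circulant matrices, so that symmetry leaves only a few determinants. These have low degree in the Fourier coefficients of the circulant, because a minor has degree at most $\rho$ in a variable that multiplies a matrix of rank $\rho$. The expansion of a circulant minor in characters goes back to Arsovski's proof of Snevily's conjecture \cite{Arsovski,HKK}.

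\subsubsection{Even number of particles}

For a function $g$ on $\mathbb Z_h$ define the circulant $G=(g(j-i))_{i,j\in\mathbb Z_h}$, and set
\begin{equation}
\Gamma_{2i,2j+1}=\Gamma_{2j+1,2i}=g(j-i),
\end{equation}
with all other entries zero. This matrix is invariant under $u\mapsto u+2$ and $u\mapsto1-u$. These maps generate a subgroup of index two in the group of rotations and reflections. So for each given pattern it is enough to treat the pattern itself and its rotation by one step.

For a pattern $A$ put $A^0=\{i:2i\in A\}$ and $A^1=\{j:2j+1\in A\}$, and define $B^0$ and $B^1$ likewise. Since $|A|=h$, we have $|A^0|=|B^1|$ and $|B^0|=|A^1|$. The matrix $\Gamma[A,B]$ is the direct sum of the square matrices $G[A^0,B^1]$ and $G[B^0,A^1]^{T}$. Altogether we need at most $4r$ minors of $G$ to be nonzero.

Each minor is a nonzero polynomial in the variables $g(t)$, over any field. This is Arsovski's lemma \cite{Arsovski,HKK}, whose proof we recall. A variable occurs at most once in each row and column. If it occurs $s\ge1$ times in a square submatrix, the coefficient of its $s$th power is, up to sign, the minor on the remaining rows and columns. That minor is nonzero by induction on the size.

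As $\gcd(q,h)=1$, there are $h$ distinct $h$th roots of unity $\zeta$ in $\overline{\mathbb F}_q$, and
\begin{equation}
g(t)=\sum_{\zeta^h=1}\lambda_\zeta\,\zeta^t
\end{equation}
is an invertible linear change of variables. In $G$ the variable $\lambda_\zeta$ multiplies the rank-one matrix $(\zeta^{j-i})$. The product of the required minors is therefore a nonzero homogeneous polynomial of degree at most $4r<q$ in each $\lambda_\zeta$. Lemma 2 gives a function $g$ with values in $\mathbb F_q$ for which they are all nonzero. This proves (b).

\subsubsection{Odd number of particles}

Let $\|t\|\in[0,h]$ be the distance from $t$ to $0$ on the circle. Take $\Gamma_{uv}=g(\|u-v\|)$ with variables $g(0),\dots,g(h)$. The diagonal does not enter $\Gamma[A,B]$ and is set to zero at the end. This matrix is invariant under all rotations and reflections, so one nonzero $h\times h$ minor for each of the $r$ patterns is enough.

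We first show that $\Gamma[A,B]$ has such a minor as a polynomial over any field. Choose an injection $\mu_0:A\to B$ that minimizes
\begin{equation}
L(\mu)=\sum_{u\in A}\|u-\mu(u)\| .
\end{equation}
Rotate the labels so that the particle of $B$ missed by $\mu_0$ is $0$, and regard the other particles as the integers $1,\dots,n-1$. Let $\mu$ be any minimizer that misses $0$. The shorter arc from $u$ to $\mu(u)$ cannot pass through $0$, for otherwise sending $u$ to $0$ would decrease $L$. Hence
\begin{equation}\label{line}
\|u-\mu(u)\|=|u-\mu(u)|\qquad\text{for all }u\in A .
\end{equation}

Let $\nu$ be the increasing bijection from $A$ to $B\setminus\{0\}$. Exchanging the images of an inverted pair does not increase $\sum_u|u-\mu(u)|$, and it strictly decreases $\sum_u(u-\mu(u))^2$. So among bijections $A\to B\setminus\{0\}$, the map $\nu$ minimizes the first sum and is the only minimizer of the second. In particular
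\begin{equation}
L(\nu)\le\sum_u|u-\nu(u)|\le\sum_u|u-\mu_0(u)|=L(\mu_0),
\end{equation}
so $\nu$ also minimizes $L$.

Suppose that a bijection $\mu$ contributes the same monomial as $\nu$ to $\det\Gamma[A,B\setminus\{0\}]$. It then has the same multiset of distances, so it minimizes $L$ too. By Eq.~(\ref{line}) it has the same sum of squares as $\nu$, which forces $\mu=\nu$. This monomial therefore has coefficient $\pm1$, and the minor is nonzero.

As $n$ is odd and $\gcd(q,n)=1$, the $n$th roots of unity other than $1$ form $h$ pairs $\{\zeta,\zeta^{-1}\}$. By the linear independence of characters,
\begin{equation}
g(\|t\|)=\lambda_1+\sum_{\{\zeta,\zeta^{-1}\}}\lambda_\zeta\,(\zeta^t+\zeta^{-t})
\end{equation}
is an invertible linear change of variables. Each new variable multiplies a matrix of rank at most two. The product of the $r$ chosen minors is a nonzero homogeneous polynomial of degree at most $2r<q$ in each of them, and Lemma 2 applies. This proves (a) and completes the proof of Theorem 4. \hfill$\square$

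\medskip
We close this section with two examples.

{\it Example 1}. Take $r=1$ in Theorem 4. Every pattern has an ordered PKME state in dimension $4$ if $n$ is odd, in dimension $8$ if $n\equiv2\pmod4$, and in dimension $p$ for every prime $p\ge5$ that does not divide $n$. The product of the primes below the least such $p$ divides $6n$, so the prime number theorem gives $p\le(1+o(1))\ln n$. For every $n$, all patterns are thus realized in a dimension of at most logarithmic size, whereas an AME state needs $d\ge(1-o(1))\sqrt{n/2}$.

{\it Example 2}. Let $n=22$, with parts of sizes $1,1,1,1,2,2,3$ in region $A$ and $2,2,2,2,1,1,1$ in region $B$. By the proof of Theorem 3 there is no qubit PKME state of this type. By Theorem 4, each individual order of these parts is realized in dimensions $5$, $7$ and $8$.

\section{Summary}

We have shown that planar two-region four-partite maximally entangled states exist for every admissible $n$, $k$ and $d$, by giving sparse graph states for all of them. This completes the existence results of Ref.~\cite{LYG} in the four-partite case. For $2m$ parts of arbitrary sizes, PKME states exist in a dimension that depends only on $m$, and no single dimension works for all $m$. If the order of the parts is prescribed, dimension four suffices for every odd $n$, and dimension $O(\log n)$ suffices for every $n$.

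The states of Theorem 1 are explicit, while Theorems 2 and 4 are existence results. We have not determined the growth of $D(m)$ between the bounds (\ref{D}). We also do not know whether the coprimality conditions in Theorem 4 can be dropped, or whether qubits suffice for every pattern in a prescribed order.

\end{document}
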